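\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rk}{rk}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\title[Threefolds of Globally $F$-regular Type]{Threefolds of Globally $F$-regular Type with a Moving Anticanonical Divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
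Schwede and Smith asked whether a projective variety of globally $F$-regular type must be of Fano type. We prove this for every normal threefold $X$ with $\kappa(-K_X)>0$, in particular whenever $-K_X$ is big, and for every normal threefold with a non-trivial action of a connected linear algebraic group. Under the same hypotheses, we show that being of Fano type passes from a dense set of fibers of a complex family to the geometric generic fiber. The proof runs one sequence of flips in two characteristics at once, and controls it by an invariant of the root systems of the boundary surfaces.
\end{abstract}

\maketitle

\section{Introduction}
A normal projective variety $X$ is of \emph{Fano type} if there is a klt pair $(X,\Gamma)$ with $-(K_X+\Gamma)$ ample. In positive characteristic, $X$ is \emph{globally $F$-regular} if for each effective divisor $D$, the map $\CO_X\to F^e_*\CO_X(D)$ splits for some $e>0$. A variety in characteristic zero has \emph{(dense) globally $F$-regular type} if its reductions at an open (dense) set of closed points of a model are globally $F$-regular. Schwede and Smith \cite[Theorems 1.1 and 1.2]{SS} showed that globally $F$-regular varieties are of Fano type, and that in characteristic zero, Fano type implies globally $F$-regular type. They asked for the converse \cite[Question 7.1]{SS}. The difficulty is that the boundary produced by Frobenius depends on $p$ and need not lift.

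The converse is known for surfaces \cite{GT,HP,Oka}, for Mori dream spaces \cite{GOST}, for smooth threefolds with $-K_X$ nef \cite{CKT}, and when the $F$-signatures of the reductions are bounded away from zero \cite{AA}. In this article we treat threefolds without assuming finite generation, nefness, or anything about the singularities beyond normality.

\begin{mainthm}[Theorem \ref{thm:main}]
Let $X$ be a normal projective threefold over an algebraically closed field of characteristic zero, with $h^0(X,-mK_X)\geq 2$ for some $m>0$. The following are equivalent:
\begin{enumerate}
\item $X$ is of Fano type;
\item $X$ has globally $F$-regular type;
\item $X$ has dense globally $F$-regular type;
\item a dense set of reductions of $X$ are of Fano type.
\end{enumerate}
\end{mainthm}

The new implication is (4)$\Rightarrow$(1). The result falls short of the full question in dimension three by one case: condition (4) forces $\kappa(-K_X)\geq 0$, and we do not rule out $\kappa(-K_X)=0$ in general. We do rule it out when $\GG_a$ or $\GG_m$ acts non-trivially (Corollary \ref{cor:group}). The proof also applies to families in characteristic zero (Corollary \ref{cor:family}). There the corresponding problem was studied by Choi, Li and Zhou \cite{CLZ} and by Kim \cite{Kim}, who settled it for surfaces and for fibers of constant anticanonical volume.

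The obstacle can be seen in the work of Achinger, Ilten and S\"u\ss{} on torus actions \cite[\S 6]{AIS}. When two divisors acquire the same image in the separated quotient, they impose the maximum of two conditions on a section rather than both, and new sections appear. Similar collisions occur on threefolds with no group action. Each one excludes only a closed set of reductions. But the anticanonical minimal model program in characteristic zero might be infinite, and every reduction might meet a collision at some late step.

Our argument goes as follows. Boundedness of complements, due in large characteristic to Liu \cite{Liu} and Jiang \cite{Jia}, gives a log Calabi--Yau pair $(X,\Delta)$. We need a function, regular away from $\Delta$, with a pole along every lc place. Such a function exists on each reduction, and it prescribes flips which move curves from one boundary surface to the next. These flips can be copied in characteristic zero until a new root appears on some surface. We attach to each partially completed process an integer $d\geq 0$ which never increases, and which drops when a new root appears. We may therefore start over with a new reduction each time this happens. The flips are weighted versions of the elementary modifications of degenerate K3 surfaces \cite{FM}, and resemble the one-complemented flips of \cite{HWrel}. The integer $d$ is built from the charge and the roots of an anticanonical pair \cite{Fri}.

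In \S\ref{sec:prelim} we fix conventions and study anticanonical surfaces. We construct the flips in \S\ref{sec:flips}, and use them in \S\ref{sec:lift} to lift functions to characteristic zero. We prove the main result in \S\ref{sec:main} and give applications in \S\ref{sec:special}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Specialization}\label{ss:setup}
Let $T$ be an integral affine scheme of finite type over $\ZZ$ or over $\CC$, whose function field lies in an algebraically closed field $k$ of characteristic zero. Let $\CS\subset T$ be a dense set of closed points. Any finite collection of objects over $k$ spreads out over some $T'$ of the same kind dominating $T$. We tacitly replace $T$ by $T'$ and $\CS$ by its preimage.

A bar, as in $\bar X$, denotes the geometric fiber over a point of $\CS$ which is general with respect to the objects chosen so far. Its characteristic is zero or as large as we wish. Log resolutions and intersection numbers are preserved. We use the terminology of \cite{KM}.

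\subsection{Polar functions}
Let $(Y,\Delta)$ be an lc pair with $K_Y+\Delta\sim_\QQ 0$. We write $\CO(Y,\Delta)$ for the ring of rational functions with no poles outside $\supp\Delta$. The components of $\lfloor\Delta\rfloor$ count as lc places.

\begin{defn}
A non-zero $f\in\CO(Y,\Delta)$ is \emph{polar} if $v(f)<0$ for every lc place $v$.
\end{defn}

On a log resolution of $\Delta$ and $\dv f$, all lc places are monomial. So it suffices to test finitely many $v$. If $f$ is polar, then $\Delta+\eps\dv f$ is a klt boundary for small $\eps>0$.

\begin{lemma}\label{lem:mmp}
Let $(Y,\Delta)$ as above be a $\QQ$-factorial dlt threefold over $k$, projective over an affine variety, and let $f_1,\dots,f_l\in\CO(Y,\Delta)$. There is a crepant birational pair $(Y',\Delta')$ of the same kind, with the same non-boundary prime divisors, and an effective nef $\QQ$-divisor $\Theta$ on $Y'$, such that
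\[\supp\{\Delta'\}\subset\supp\Theta\subset\supp\Delta'\]
and the $f_i$ are regular outside $\supp\Theta$. If $Y$ is projective, then $\Theta$ is semiample.
\end{lemma}
\begin{proof}
Fix a log resolution of the pair and of the linear system spanned by $1,f_1,\dots,f_l$. Let $G$ be a general member of the free part and $P\sim G$ the divisor of poles. Starting from this resolution, construct a $\QQ$-factorial dlt modification of $(Y,\Delta+\eps G)$. For small $\eps$ it extracts only lc places of $(Y,\Delta)$. On this modification, decrease $\eps$ and run the minimal model program for
\[K+\Delta+\eps(G+\{\Delta\})\sim_\QQ\eps(P+\{\Delta\}).\]
As $G$ is mobile, only components of $\{\Delta\}$ can be contracted. Take $\Theta=P+\{\Delta\}$ on the minimal model. The last claim is log abundance \cite{KMM}.
\end{proof}

\subsection{Anticanonical surfaces}
A \emph{positive pair} is a smooth projective surface $R$ with a big simple normal crossing divisor $D=\sum_{i=1}^nD_i\in|-K_R|$. Either $R$ is rational and $D$ is an elliptic curve or a cycle of rational curves, or $R$ is birationally ruled over an elliptic curve and $D$ consists of two disjoint sections. Let $F$ be the class of an Albanese fiber in the second case, and $F=0$ in the first.

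A \emph{root} is a numerical class $\beta$ with $\beta^2=-2$ which is orthogonal to $F$ and to all $D_i$. An \emph{exceptional class} on $D_i$ is a class $e$ with $e^2=-1$ and $e\cdot D_i=1$ which is orthogonal to $F$ and to the other $D_j$. A \emph{root curve} is a $(-2)$-curve disjoint from $D$. The positive part of the Zariski decomposition of $D$ is a nef and big divisor $B$ supported on $D$. So by the Hodge index theorem, the roots form a finite root system $\Phi$. We set
\[d(R,D)=\chi_{\mathrm{top}}(R\setminus D)-\rk\Phi.\]
Blowing up a node of $D$, and taking the reduced total transform of $D$, changes neither $d$ nor the root curves.

\begin{lemma}\label{lem:surf}
Let $(R,D)$ be a positive pair.
\begin{enumerate}
\item The cone $\overline{NE}(R)$ is generated by the closed positive cone, the $D_i$, the root curves, and the exceptional classes.
\item Suppose that $l\geq0$ components of $D$ each carry an exceptional class, and that the sum of the other components is big. Then $d(R,D)\geq l$.
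\item Let $\pi:R'\to R$ be a sequence of blowups at smooth points of the successive strict transforms of $D$, lying on exactly $l$ components, and suppose that the strict transform $D'$ is big. Then $d(R',D')\leq d(R,D)+l$. If equality holds, every root curve of $R'$ is $\pi$-exceptional or is the preimage of a root curve of $R$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By adjunction, a curve of negative self-intersection is some $D_i$, a root curve, or a $(-1)$-curve with exceptional class. It remains to see that every exceptional class $e$ is effective. If $R$ is rational, then $\chi(e)=1$, and $h^2(e)=0$ because $(-D-e)\cdot B<0$. Otherwise $e$ equals $e_i$ or $F-e_i$, where $e_i$ is a total exceptional divisor over a minimal ruled surface.

(2) The exceptional classes on the $l$ chosen components are orthogonal to a nef and big divisor, so they lie in a negative definite lattice. Hence they are finite in number and pairwise orthogonal. Let $\lambda_i$ be the sum of those on $D_i$. Reflections in roots permute these classes, so $\Phi$ is orthogonal to each $\lambda_i$.

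Let $\rho$ be the Picard number. If $D$ is a cycle, then $\chi_{\mathrm{top}}(R\setminus D)=\rho+2-n$. Projecting the $D_j$ orthogonally to the $\lambda_i$ changes only the diagonal of their intersection matrix, and a cyclic tridiagonal matrix with non-zero off-diagonal entries has corank at most two. So the $D_j$ and $\lambda_i$ span a space of dimension at least $l+n-2$, and $\rk\Phi\leq\rho+2-n-l$. If $D$ is irreducible, then $l=0$ and $\chi_{\mathrm{top}}(R\setminus D)=\rho+2$. In the irrational case $l\leq 1$ and $\chi_{\mathrm{top}}(R\setminus D)=\rho-2$, while $F$, an unchosen section, and the $\lambda_i$ are independent.

(3) Let $e_1,\dots,e_N$ be the total exceptional classes of $\pi$. The Euler characteristic grows by $N$. The differences $e_a-e_b$ of classes on a common component are roots. They span a space of dimension $N-l$ orthogonal to $\pi^*\Phi$, which gives the inequality.

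Suppose a root $\beta$ is neither such a difference nor orthogonal to all $e_a$. Choose a component carrying some $e_a$ with $\beta\cdot e_a\neq0$, and let $\lambda$ be the sum of the $e_b$ on it. Since $|\beta\cdot(e_a-e_b)|\leq1$, no $\beta\cdot e_b$ has the opposite sign to $\beta\cdot e_a$. Thus $\beta\cdot\lambda\neq0$. But $\lambda$ is orthogonal to $\pi^*\Phi$ and to the differences, so the inequality is strict. Finally, a curve whose class is a difference is $\pi$-exceptional, and a curve orthogonal to all $e_a$ avoids the exceptional locus.
\end{proof}

\section{Models and Flips}\label{sec:flips}
\subsection{Basic setup}
In this section the ground field is algebraically closed of characteristic $0$ or $p>5$, and $V$ is an affine threefold. Our flips need not be projective over $V$, so we allow algebraic spaces. Curves appearing in intersection numbers are always proper.

\begin{defn}
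A \emph{model} is an lc pair $(Y,\Delta)$, with $Y$ a normal algebraic space proper and birational over $V$, $\Delta$ reduced, and $K_Y+\Delta\sim0$, which satisfies the conditions below. The components of $\Delta$ are simply called \emph{components}, and the lc centers are called \emph{strata}.
\begin{enumerate}
\item The components are $\QQ$-Cartier and normal. At the generic point of each stratum, the pair is \'etale locally a simplicial toric pair.
\item For each component $S$, the union $D_S$ of the curve strata in $S$ satisfies $K_S+D_S\sim0$. Away from the point strata, $S$ has Du Val singularities, and both $S$ and $D_S$ are smooth along $D_S$.
\end{enumerate}
\end{defn}

In characteristic zero, (2) follows from (1) by adjunction, since $K_Y+\Delta$ is Cartier. Moreover, the pair is then toroidal along all of $D_S$. Indeed, near a point of $S\cap A$ which is not a stratum, pass to the abelian quasi-\'etale cover on which $S$ and $A$ are Cartier. There (2) shows that the pair has simple normal crossings. The group preserves a form $\frac{ds}s\wedge\frac{da}a\wedge dz$, so it acts trivially on the stratum.

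Hence a rational simplicial subdivision of the cone complex of a model over $k$ gives a new model. After spreading out and shrinking $T$ once, \emph{every} such subdivision can be carried out over all of $T$. A new component is a toric surface, or a $\PP^1$-bundle with two boundary sections over a curve stratum, modified torically over the point strata. A divisor on it is nef if it is non-negative on the curve strata and on the fibers of the ruling. If it is proper, then it has $d=0$ and no roots.

For a proper component $S$, let $\wt S$ be its minimal resolution and $\wt D_S$ the reduced preimage of $D_S$. When $\wt D_S$ is big, we write $d(S)=d(\wt S,\wt D_S)$.

\subsection{Flipping a curve}
If $Z$ is a smooth curve on a smooth surface and $z\in Z$, then \emph{blowing up $n$ times along $Z$} means blowing up the point over $z$ on each successive strict transform of $Z$.

\begin{prop}\label{prop:flip}
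Let $S$ be a proper component of a model $(Y,\Delta)$. Let $C\subset S$ be an irreducible curve containing no stratum, with $(C^2)_S<0$ and $S\cdot C<0$. Then there are a contraction $Y\to Y'$ of $C$ alone and a small modification $Y^+\to Y'$, such that $S^+$ is relatively ample and $(Y^+,\Delta^+)$ is a model.
\begin{enumerate}
\item If $C$ meets no other component, then $S$ and $S^+$ have the same minimal resolution.
\item Suppose $C$ meets another proper component $A$. Then $C$ meets $D_S$ in a single point $z$ of a stratum $Z\subset S\cap A$. The surface $\wt S$ is obtained from $\wt S^+$ by blowing up $n$ times along $Z$ at $z$, and $S\to S^+$ extracts only the last curve, which is $C$. Likewise $\pi:A^+\to A$ extracts only the last curve $C^+$ of $n'$ blowups along $Z$ at $z$. If $1/r$ is the coefficient of $Z$ in $A|_S$, and $L$ is any component, then $L^+|_{S^+}$ is the pushforward of $L|_S$, and
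\begin{equation}\label{eq:flip}
L^+|_{A^+}\equiv\pi^*(L|_A)+n(L\cdot C)\,C^+,\qquad n'=-nr\,(S\cdot C).
\end{equation}
\end{enumerate}
\end{prop}
\begin{proof}
By \cite[Theorems 3.1 and 6.2]{Art}, $C$ can be contracted if it is the cosupport of an ideal $I$ with $H^1(I^j\mathcal F/I^{j+1}\mathcal F)=0$ for every coherent $\mathcal F$ and $j\gg0$. By Serre vanishing, it suffices that the exceptional divisor $E$ of the normalized blowup $\mu$ of $I$ has $-E|_E$ ample.

Choose $m$ such that $mS$ is Cartier on $Y$ and $mC$ is Cartier on $S$. Let $\mathfrak a\subset\CO_Y$ be the preimage of $\CO_S(-mC)$, and set $I=\CO_Y(-mS)+\mathfrak a^m$. Locally $I$ is integral over $(s,u^m)$, where $s$ defines $mS$ and $u$ lifts an equation of $mC$. So $\mu^*(mS)=E+S'$, where $S'$ is effective, $\mu$-ample, and supported on a copy of $S$, on which $E$ restricts to $m^2C$. Thus $-E=S'-m\mu^*S$ is positive on the fibers of $\mu$, on this copy of $C$, and on all other curves in $E$. The same expression shows that its square on each component of $E$ is positive. The Nakai--Moishezon criterion now gives $Y'$.

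We construct $Y^+$ \'etale locally on $Y'$, which we may thus assume affine. A general $G\in|m(\Delta+S)|$ contains no stratum. So $\Gamma=(1-\eps)\Delta+\frac\eps mG$ is klt for small $\eps$, and $K_Y+\Gamma\sim_\QQ\eps S$. Let $Y^+$ be its canonical model over $Y'$. It exists by \cite{KM} or \cite[Theorem 1.3]{Bir16}. By the base point free theorem (\cite{KM} or \cite[Theorem 1.3]{HW}), any combination of components with degree zero on $C$ descends to a $\QQ$-Cartier divisor on $Y'$. Hence the components of $\Delta^+$ are $\QQ$-Cartier. The map $Y\dashrightarrow Y^+$ is crepant and is an isomorphism at the generic point of each stratum. So each component of $\Delta^+$ is a plt center, and is therefore normal (\cite{KM} or \cite[Theorem 3.1 and Proposition 4.1]{HX}).

Let $S_0$ be the normalization of the image of $S$ in $Y'$. Both $S$ and $S^+$ are crepant over $S_0$, which with its boundary is plt of index one at the image of $C$. In case (1) this is a Du Val point, and the claim follows.

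Suppose $C$ meets another component $A$. Then this point is a smooth point of $S_0$ and of its boundary $Z$. The curves of log discrepancy one over it are those obtained by blowing up along $Z$. This describes $S\to S_0$, and gives $C^2=-1/n$ and $C\cdot Z=1$. Since $A\cdot C>0$, the divisor $A^+$ is anti-ample over $Y'$, so it contains the flipped locus. The different on $A^+$ is integral and there is no lc place over $z$. So the curves extracted by $A^+\to A$ have coefficient zero in the different, and they arise by blowing up along $Z$. None of them lies in $S^+$, whence $S^+=S_0$. Each meets $S^+$ by ampleness, and hence meets $Z$. So there is only one. This also verifies condition (2) in the definition of a model.

Write $L^+|_{A^+}\equiv\pi^*(L|_A)+xC^+$. The degree $L^+\cdot Z$ equals $L\cdot Z+x$ when computed on $A^+$, and $L\cdot(Z+nC)$ when computed on $S^+$. Thus $x=n(L\cdot C)$. Taking $L=S$ gives $1/r=S^+\cdot C^+=-n(S\cdot C)/n'$.
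\end{proof}

\begin{lemma}\label{lem:nef}
If a model $(Y,\Delta)$ over $k$ carries an effective nef $\QQ$-divisor $\Theta$ with $\supp\Theta=\Delta$, then it has a polar function.
\end{lemma}
\begin{proof}
The pair $(Y,\Delta-\eps\Theta)$ is klt, and $\Theta$ is nef and big over $V$. Working on a projective resolution, we find $\Gamma=\Theta+\frac1m\dv f\geq0$ such that $(Y,\Delta-\eps\Theta+\eps\Gamma)$ is klt. Then $f$ is polar.
\end{proof}

\section{Lifting Polar Functions}\label{sec:lift}
This section is devoted to the following result.

\begin{thm}\label{thm:lift}
Let $(Y_0,\Delta)$ be a $\QQ$-factorial dlt model over $k$, projective over $V$. If $(\bar Y_0,\bar\Delta)$ has a polar function for general points of $\CS$, then so does $(Y_0,\Delta)$.
\end{thm}

A model is \emph{derived} if it is obtained from $Y_0$, or from $\bar Y_0$, by subdivisions and flips as in Proposition \ref{prop:flip}. It agrees with the subdivision of $Y_0$ or $\bar Y_0$ having the same cone complex, both in codimension one and at the generic points of the strata. We identify $\QQ$-divisors $L$ supported on $\Delta$ across all models with the same complex, on both fibers, and pull them back under subdivision. We write $L(S)$ for the coefficient of $S$ in $L$.

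\subsection{Admissible divisors}
Such a divisor $L$ is \emph{admissible} if on the subdivision of $\bar Y_0$ it is $\QQ$-linearly equivalent to an effective divisor containing no stratum. The same then holds on every model derived from $\bar Y_0$ with this complex. We call $L$ \emph{strictly admissible} if on the subdivision of $\bar Y_0$ it is equivalent to the sum of such an effective divisor and an ample divisor. This is an open condition on the coefficients, and it implies admissibility.

\begin{lemma}\label{lem:adm}
\begin{enumerate}
\item Each subdivision of the complex of $Y_0$ has a refinement $\Sigma$ carrying a strictly admissible $\varphi$ with all coefficients positive, and an admissible $\psi$ with all coefficients negative.
\item If $L$ is strictly admissible, $S$ is proper and $L(S)=0$, then $L|_S$ is big on every model derived from $\bar Y_0$ with this complex.
\item For every proper component $S$ of a derived model over $k$, the pair $(\wt S,\wt D_S)$ is positive.
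\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $H$ be a general very ample divisor on $\bar Y_0$. Since $\bar Y_0$ is birational over an affine variety, some non-zero regular function $g$ vanishes on $H+\bar\Delta$. If $f$ is polar, then so is $h=f^Ng$ for $N\gg0$. Choose a simplicial refinement $\Sigma$, projective over the complex of $Y_0$, on whose cones $v\mapsto v(g)$ and $v\mapsto v(h)$ are linear. By linearity, the non-boundary parts of $\dv g$ and $\dv h$ contain no stratum. The second contains the pullback of $H$. Take $\psi=-\sum v_S(g)S$ and $\varphi=-\sum v_S(h)S+\eps P$, where $P$ is supported on the boundary and ample over $\bar Y_0$.

(2) Sections of multiples of $L$ restrict to rational functions on $S$ which generate its function field. This property is independent of the model.

(3) Apply (2) to $\varphi+t\psi$, with $t>0$ chosen so that the coefficient of $S$ vanishes. This shows that the boundary of $\bar S$ is big. Bigness of an effective divisor on a surface depends only on the intersection matrix of its components.
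\end{proof}

\subsection{States}
\begin{defn}
A \emph{state} is a derived model $Y$ over $k$, together with an effective nef $\QQ$-divisor $\Theta$ supported on $\Delta$, whose support contains all non-proper components. Components in $\supp\Theta$ are \emph{outer} and the others are \emph{inner}. We set
\[d(Y,\Theta)=\sum_{S\text{ inner}}d(S).\]
A component $S$ is \emph{normalized} if $S\cdot C\geq0$ for every curve $C\subset S$ disjoint from $D_S$.
\end{defn}

By Lemma \ref{lem:surf}(2), $d(Y,\Theta)$ is a non-negative integer.

\begin{lemma}\label{lem:norm}
Flips of the type in Proposition \ref{prop:flip}(1) turn any state into one with the same $d$ whose inner components are normalized.
\end{lemma}
\begin{proof}
Let $S$ be inner, and let $C\subset S$ be disjoint from $D_S$ with $S\cdot C<0$. Then $C^2<0$ by the Hodge index theorem, so we may flip $C$. This affects neither $\Theta$, nor $\wt S$, nor the other components. We must show that the process stops.

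Let $N$ and $N^+$ be the pullbacks to $\wt S$ of $S|_S$ before and after the flip. Their difference is a combination of the root curves over the contracted point. On these curves $N$ is non-positive, and negative on $C$, while $N^+$ is non-negative. So $N-N^+$ is effective and non-zero. On the same curves $N^+$ has degree at most $2$, by Kawamata's bound \cite{Kaw} applied to $-K_{Y^+}\equiv S^+$ over $Y'$. On the other root curves the degree does not increase.

Thus, in a sequence of flips, the degrees of $N_i$ on root curves are bounded above. By negative definiteness, the effective divisors $N_0-N_i$ have bounded coefficients. They also have bounded denominators, because $S|_S$ is an integral Weil divisor class on $S\setminus D_S$, and only finitely many Du Val singularities can occur. As they strictly increase, the sequence is finite.
\end{proof}

\subsection{The descent}
\begin{prop}\label{prop:descent}
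For every state $(Y,\Theta)$, there is a state with smaller $d$ or a state with no inner component.
\end{prop}
\begin{proof}
We may assume that the inner components are normalized.

\smallskip
\emph{Step 1: Matching the fibers.}
Consider derived models on the two fibers with the same complex, and a proper component $S$. A \emph{weak matching} of $S$ is an isometry between the numerical lattices of $\wt S$ on the two fibers which preserves the class $F$, the components of $\wt D_S$, the curves contracted by $\wt S\to S$, and the pullback of $L|_S$ for each component $L$. It preserves $d(S)$. It is a \emph{matching} if it also induces a bijection of root curves. By Lemma \ref{lem:surf}(1), a matching identifies the cones of curves, and hence the curves of negative self-intersection.

The inner components of $Y$ have finitely many roots, and effectivity of a numerical class is a closed condition. So for a general point of $\CS$, all inner components are matched with those of $\bar Y$. This remains true after any subdivision. We fix such a point for the rest of the proof.

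\smallskip
\emph{Step 2: Levels.}
Take $\Sigma$, $\varphi$ and $\psi$ as in Lemma \ref{lem:adm}, with $\Sigma$ refining the complex of $Y$. Put $W_t=\varphi+t\psi$. This is strictly admissible on $\Sigma$ for rational $t\geq0$. Choose $c>0$ such that $c\,\Theta(S)>\varphi(S)$ for the outer components of $Y$ itself. Define the \emph{level} of a component of any refinement of $\Sigma$ to be
\[\frac{\varphi(S)-c\,\Theta(S)}{-\psi(S)}.\]
Perturbing $\varphi$, we may assume that the rays of $\Sigma$ have distinct levels. Let $t_1>\dots>t_q$ be the positive ones, and put $t_{q+1}=0$. Cut $\Sigma$ along the zero sets of the functions $W_{t_j}-c\Theta$, and triangulate projectively without adding rays. Call the resulting subdivisions $Y_1$ and $\bar Y_1$.

Call a stratum \emph{deep} if its cone lies in no two-dimensional cone of $\Sigma$. We have:
\begin{enumerate}
\item[(i)] Each inner component has level $t_j$ for some $j\leq q$. Each outer component of positive level is exceptional over $Y$.
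\item[(ii)] Components with levels strictly on opposite sides of some $t_j$ are disjoint.
\item[(iii)] No component is deep. Point strata are deep, and so are curve strata joining two components of the same level.
\end{enumerate}

We construct $Y_j$ and $\bar Y_j$ from $Y_1$ and $\bar Y_1$ by flipping curves disjoint from $\supp\Theta$ and from the deep strata. We also construct states $(Y_j,\Theta_j)$, where $\supp\Theta_j$ consists of $\supp\Theta$ and the components of level greater than $t_j$. These will satisfy:
\begin{enumerate}
\item[(a)] The $\Theta$-inner components are matched, and the $\Theta_j$-inner components are normalized.
\item[(b)] Let $C\subset\bar Y_j$ be a curve, not a stratum, in a $\Theta$-inner component of level greater than $t_j$. If $\Theta_j\cdot C=0$, then every component has non-negative degree on $C$.
\item[(c)] $d(Y_j,\Theta_j)=d(Y,\Theta)$.
\end{enumerate}
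We start with $\Theta_1=\Theta$. Given the $j$-th stage, we will either construct the next stage or find a state with smaller $d$. Since $(Y_{q+1},\Theta_{q+1})$ has no inner component, this proves the proposition. Put $W=W_{t_{j+1}}$.

\smallskip
\emph{Step 3: The flips.}
Let $S$ be a $\Theta_j$-inner component of level $t_j$. We claim the following, on $\bar Y_j$ and after any further flips avoiding the deep strata and $\supp\Theta_j$.
\begin{quote}
$(*)$ Let $C\subset S$ be a curve, not a stratum, disjoint from $\supp\Theta_j$ and with $W\cdot C\leq0$. Then $C$ avoids the deep strata, every other component meeting $C$ has level $t_{j+1}$, and $W\cdot C=W(S)(S\cdot C)$, where $W(S)>0$.
\end{quote}
Suppose that $C$ meets a deep stratum, belonging to the three-dimensional cone $\sigma\in\Sigma$. The ray of $S$ lies in a proper face of $\sigma$. Let $L$ be the pullback of the component corresponding to a ray of $\sigma$ outside this face. Its support contains the deep stratum but not $C$, so $(W-\eps L)\cdot C<0$. But $W-\eps L$ is admissible on $\Sigma$ for small $\eps>0$. It is therefore equivalent to an effective divisor disjoint from all deep strata, and this divisor would contain $C$. This contradiction proves the first assertion. The others follow from (i)--(iii), since $W$ has coefficient zero along inner components of level $t_{j+1}$.

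Now let $C$ be any curve in $S$ disjoint from $\supp\Theta_j$ with $W\cdot C<0$. As $W$ is admissible, $C$ is not a stratum and $(C^2)_S<0$. By $(*)$ we have $S\cdot C<0$. Since $S$ is normalized, $C$ meets another component $A$, which is inner of level $t_{j+1}$. So Proposition \ref{prop:flip}(2) applies to $C$. The matching provides a curve over $k$ with the same intersection numbers, and we flip both curves.

The surface $S^+$ is again matched and normalized. By \eqref{eq:flip}, the integer $n'$ and the new restrictions to $A^+$ agree on the two fibers, so $A^+$ is weakly matched. The Picard number of $S$ drops. So after finitely many flips, no such $C$ remains in any $\Theta_j$-inner component of level $t_j$. This defines $Y_{j+1}$ and $\bar Y_{j+1}$.

\smallskip
\emph{Step 4: The new state.}
Let $M=\max(W,c\Theta)$, taken coefficientwise. We claim that $a\Theta_j+M$ is nef on $Y_{j+1}$ for $a\gg0$. Both $\Theta$ and $\Theta_j$ are still nef, as the flips avoid their supports. The effective divisor $M-c\Theta$ is supported on the components $S$ of level greater than $t_{j+1}$, so it suffices to check curves in these. Near such an $S$ we have $M=W$, by (ii).

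If $S$ is $\Theta$-outer, then by (i) it was created by subdivision, and no flip has touched it. The degrees of $W$ on its strata and on the fibers of its ruling can be computed on $\bar Y_1$, where they are non-negative by admissibility. So $W|_S$ is nef.

If $S$ is $\Theta$-inner, then it is matched, and we may work on $\bar Y_{j+1}$. There $S$ contains finitely many $W$-negative curves, none of which is a stratum. Each has positive degree against $\Theta_j$. For level greater than $t_j$ this follows from (b), since $M$ is effective. For level $t_j$ it follows from Step 3. This proves the claim.

Set $\Theta_{j+1}=(a+1)\Theta_j+M$. This gives a state with the required support. If $\Theta_{j+1}\cdot C=0$ for a curve $C$ as in (b), then $\Theta_j\cdot C=M\cdot C=0$. For level greater than $t_j$, condition (b) thus persists. For level $t_j$, the curve $C$ avoids $\supp\Theta_j$, and $(*)$ gives $S\cdot C=0$. So (b) holds at stage $j+1$.

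\smallskip
\emph{Step 5: Counting.}
For a component $S$, let $l(S)$ be the number of curve strata in $S$ which were met by a curve flipped in Step 3.

Let $S$ be $\Theta_j$-inner of level $t_j$, taken before the flips. Each of these $l(S)$ strata carries an exceptional class. Add to $W_{t_j}$ a small divisor which is supported on $\Delta$ and ample over the subdivision $\Sigma$, and adjust $t_j$ slightly. We obtain a strictly admissible $L$ with $L(S)=0$ which is negative along the inner components of level $t_{j+1}$. By Lemma \ref{lem:adm}(2), $L|_S$ is big. So the sum of the remaining components of $\wt D_S$ is big, and Lemma \ref{lem:surf}(2) gives $d(S)\geq l(S)$.

For an inner component $A$ of level $t_{j+1}$, Lemma \ref{lem:surf}(3) shows that the flips raise $d(A)$ by at most $l(A)$. Every stratum counted lies in exactly one such $S$ and one such $A$. Since the components $S$ have become outer,
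\[d(Y_{j+1},\Theta_{j+1})\leq d(Y_j,\Theta_j).\]
If the inequality is strict, we are done. Otherwise (c) holds, and equality holds in Lemma \ref{lem:surf}(3) for every $A$, on both fibers. So the root curves of the new $\wt A$ are the old ones, together with the $(-2)$-curves in the chains of blowups. Two flips contribute to the same chain on $A$ exactly when their curves lay in the same chain on $S$, and this is detected by the matching of $S$. Hence $A$ is matched.

It remains to show that $A$ is normalized. The degree of $A$ on the old root curves is unchanged. A new root curve which is not contracted in $A$ comes from two consecutive flips, of curves $C_1$ and $C_2$, at the same point of a stratum $Z\subset S\cap A$. Let $s_i=-S\cdot C_i>0$, computed at the time of the flip. Let $e_i$ on $\wt S$ and $e_i'$ on $\wt A$ be total exceptional classes belonging to the $i$-th flip. Then $S\cdot e_i=-s_i$, and by \eqref{eq:flip},
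\[A\cdot e_i'=-\frac{n_i}{r\,n_i'}=-\frac1{r^2s_i}.\]
Before the flips, $C_2$ was a root curve with a class of the form $e_2-e_1$. So $s_1\geq s_2$, since $S$ was normalized. The new root curve has a class of the form $e_1'-e_2'$, on which $A$ has degree $(1/s_2-1/s_1)/r^2\geq0$. This proves (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lift}]
We first arrange that a state exists. Take $\Sigma$ and $\varphi$ as in Lemma \ref{lem:adm}(1), and view $\varphi$ on the subdivision of $Y_0$ over $k$. As $\varphi$ is effective, it is non-negative on curves outside $\Delta$. Away from finitely many points of $V$, the contracted curves in $\Delta$ are general fibers of components mapping to curves. On these $\varphi$ is non-negative, by admissibility and specialization. So $\varphi$ is nef over the complement of a finite set.

Choose a principal open set $V_h$ inside this complement which contains the generic points of the images of all non-proper strata. Apply Lemma \ref{lem:nef} over $V_h$, and multiply the resulting function by a power of $h$. We obtain $f_1\in\CO(Y_0,\Delta)$ with a pole along every lc place whose center is not proper. Now apply Lemma \ref{lem:mmp} to $f_1$, and replace $Y_0$ by the result. The hypothesis and the conclusion of the theorem are unchanged, and $(Y_0,\Theta)$ is a state.

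By Proposition \ref{prop:descent} and induction on $d$, there is a state with no inner component. Lemma \ref{lem:nef} then gives a polar function.
\end{proof}

\section{Projective Threefolds}\label{sec:main}
Together with \cite[Theorems 1.1 and 1.2]{SS}, the following gives the Main Theorem.

\begin{thm}\label{thm:main}
In the setting of \S\ref{ss:setup}, let $X$ be a normal projective threefold over $k$ whose geometric fibers over $\CS$ are of Fano type. Then there is an lc pair $(X,\Delta_X)$ with $K_X+\Delta_X\sim_\QQ0$. If $h^0(X,-mK_X)\geq2$ for some $m>0$, then $X$ is of Fano type.
\end{thm}
\begin{proof}
We use the following form of boundedness of complements. There are integers $N$ and $p_0$ such that if $X'$ is a projective $\QQ$-factorial threefold of Fano type with $-K_{X'}$ nef, in characteristic $0$ or $p>p_0$, then $(X',\frac1NG)$ is lc for some $G\in|-NK_{X'}|$. This is \cite[Theorem 1.7]{Bir19} in characteristic zero, and \cite[Theorem 1.1]{Jia} in characteristic $p$; see also \cite{Liu}.

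By taking a small $\QQ$-factorialization and running a $(-K)$-minimal model program, we get the same conclusion for $\bar X$. At a general point of $\CS$, the system $|-NK_{\bar X}|$ is the specialization of $|-NK_X|$. Comparing fixed parts on a log resolution of this system, we see that $\Delta_X=\frac1NG$ is lc for general $G\in|-NK_X|$. This proves the first claim.

The divisor $\bar\Delta_X$ is big. Moreover, $(\bar X,\bar\Delta_X)$ has a polar function. To see this, take a klt boundary $\Gamma$ with $-(K_{\bar X}+\Gamma)$ ample, and add a general effective $\QQ$-divisor in this ample class containing no lc center of $(\bar X,\bar\Delta_X)$. The sum has the form $\bar\Delta_X+\frac1m\dv f$. An lc place $v$ has log discrepancy $-v(f)/m>0$ with respect to it, so $f$ is polar.

By hypothesis, $\CO(X,\Delta_X)$ has transcendence degree $\kappa\geq1$. Apply Lemma \ref{lem:mmp} to a $\QQ$-factorial dlt model and a transcendence basis. We get $(Y,\Delta)$ with $\CO(Y,\Delta)=\CO(X,\Delta_X)$, and a semiample $\Theta$ defining a contraction whose base has dimension $\kappa$.

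Suppose $\kappa<3$. Then $\bar\Delta$ is big on a general fiber of the specialized contraction. On a curve or a surface, this is a condition on the intersection numbers of its components. So $\Delta$ is big on a general fiber, and $\Delta+a\Theta$ is big for $a\gg0$. This contradicts $\kappa<3$. Hence $Y^\circ=Y\setminus\supp\Theta$ is projective and birational over an affine threefold, and $\Delta^\circ=\Delta|_{Y^\circ}$ is reduced.

Take the cyclic quasi-\'etale cover of $Y^\circ$ which trivializes $K+\Delta^\circ$, and then a $\QQ$-factorial dlt model of this cover. We obtain a model in the sense of \S\ref{sec:flips}. Its lc places are the divisorial valuations lying over lc places of $(Y^\circ,\Delta^\circ)$. Its specializations have polar functions, by pullback. By Theorem \ref{thm:lift} it has one itself, and the norm of this function is a polar function $f^\circ$ of $(Y^\circ,\Delta^\circ)$.

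Let $g\in\CO(Y,\Delta)$ be a general section of a base point free multiple $m\Theta$. Then $v(g)=-m\,v(\Theta)$ for every lc place $v$. So $f=f^\circ g^b$ is polar on $(Y,\Delta)$ for $b\gg0$. Therefore $\Gamma=\Delta_X+\eps\dv f$ is a klt boundary on $X$ with $K_X+\Gamma\sim_\QQ0$. It is big since $\kappa=3$. Write $\Gamma\sim_\QQ H+E$ with $H$ ample and $E\geq0$. Then $(X,(1-\delta)\Gamma+\delta E)$ is a klt log Fano pair for small $\delta>0$.
\end{proof}

\section{Special Cases}\label{sec:special}
\subsection{Group actions}
In the presence of a group action, the hypothesis on $-K_X$ can be dropped. As in \cite{AIS}, the point is to pass to the quotient.

\begin{cor}\label{cor:group}
Conditions (1)--(4) of the Main Theorem are equivalent for every normal projective threefold $X$ on which a connected linear algebraic group acts non-trivially.
\end{cor}
\begin{proof}
We may take the group to be $\GG_a$ or $\GG_m$. Assume (4), and suppose that $h^0(X,-mK_X)\leq1$ for all $m>0$. Then the boundary $\Delta_X$ of Theorem \ref{thm:main} is unique, hence invariant.

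Choose an equivariant log resolution on which the rational quotient is a morphism to a smooth projective surface $B$. The crepant pullback of $\Delta_X$ has coefficients at most one. It has degree two on a general fiber, which it meets transversally and only at fixed points. So the group is $\GG_m$, and both ends of a general orbit lie on lc places.

A polar function on $\bar X$ therefore has homogeneous components of both positive and negative weight. As $\bar\Delta_X$ is big, the invariants of $\CO(\bar X,\bar\Delta_X)$ have transcendence degree two.

After blowing up $B$, we may assume that the valuation of each invariant prime divisor of $X$ restricts to $k(B)$ either trivially or as a multiple of the valuation of a curve on $B$. Let $D$ be the sum of the finitely many curves on $B$ which do not arise in this way from a divisor outside $\supp\Delta_X$. The invariant subring of $\CO(X,\Delta_X)$ is $\CO(B\setminus D)$, and this description is compatible with specialization. So $\bar D$ is big. This is a condition on its intersection matrix, so $D$ is big as well. Thus $\CO(X,\Delta_X)\neq k$, a contradiction. The Main Theorem now applies.
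\end{proof}

\subsection{Graded rings}
Let $X$ be as in the Main Theorem, and let $R$ be the section ring of an ample line bundle on $X$. A reduction of $R$ is strongly $F$-regular if and only if the reduction of $X$ is globally $F$-regular, and $R$ is of klt type if $X$ is of Fano type \cite[\S 5]{SS}. So if the four-dimensional ring $R$ has dense strongly $F$-regular type, then it is of klt type. No $\QQ$-Gorenstein hypothesis is needed.

\subsection{Families}
Taking $T$ over $\CC$ in Theorem \ref{thm:main} gives the following.

\begin{cor}\label{cor:family}
Consider a projective family of normal threefolds over a complex variety, with a Zariski dense set of fibers of Fano type. If the geometric generic fiber has $\kappa(-K)>0$, then it is of Fano type.
\end{cor}

By Theorem \ref{thm:main}, the question of Schwede and Smith in dimension three is now equivalent to a non-vanishing statement.

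\begin{question}
Does every normal projective threefold of globally $F$-regular type satisfy $h^0(X,-mK_X)\geq2$ for some $m>0$?
\end{question}

\end{document}
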